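\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{{\rm D}}
\newcommand{\Db}{{\rm D^b}}
\newcommand{\Dq}{{\rm D^b_{qc}}}
\newcommand{\Dcoh}{{\rm Dcoh}}
\newcommand{\A}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
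\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Lifting Fourier--Mukai embeddings to gauged LG models]{Lifting Fourier--Mukai embeddings to all gauged Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Fourier--Mukai equivalence, or a fully faithful integral functor with properly supported kernel, lifts to the derived factorization category of every gauged Landau--Ginzburg (LG) model with connected gauge group on its target. The kernel is not assumed to be compatible with the group or the potential. It determines an action, a potential and a twist on the source. For disconnected groups we give a necessary and sufficient condition. The schemes may be singular, the field is arbitrary and the group need not be reductive. This strengthens a theorem of Hirano. Semiorthogonal decompositions lift in the same way, and examples show that the remaining hypotheses are needed.
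\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let an affine algebraic group $G$ act on $X$, let $\chi$ be a character, and let $W$ be a function with $W(gx)=\chi(g)W(x)$. The gauged LG model $(X,W)^G$ has a derived factorization category $\Dcoh_G(X,W)$. We ask when an integral functor $\Phi_P:\Db(X_1)\to\Db(X_2)$ which is an equivalence, or fully faithful, induces such a functor between factorization categories.

Baranovsky and Pecharich \cite{BP} treated trivial $G$ and flat potentials on smooth Deligne--Mumford stacks. Hirano \cite[Theorem 1.1]{H} treated gauged models under the following hypotheses.
\begin{itemize}
\item[(a)] The $X_i$ are smooth and quasi-projective over an algebraically closed field of characteristic zero, and $G$ is reductive.
\item[(b)] Models $(X_i,W_i)^G$ are given on both sides, and $P$ is the direct image of a complex on $X_1\times_{\A}X_2$.
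\item[(c)] That complex is $G$-linearizable.
\item[(d)] The support of $P$ is proper over $X_1$ and over $X_2$.
\end{itemize}
In practice (b) and (c) are checked from an explicit construction of $P$. We remove (a), and we show that for connected groups (b) and a twisted form of (c) are automatic. For equivalences, (d) is automatic as well.

\subsection{Main results}
Let $k$ be any field, let $X_1,X_2$ be separated $k$-schemes of finite type, and let $G$ be an affine group scheme of finite type. A \emph{twist} $\alpha$ of an action on $X_1$ is a $\Gm$-gerbe on $[X_1/G]$ trivialized over $X_1$. Using $\alpha$-twisted equivariant sheaves, one obtains a category $\Dcoh_{G,\alpha}(X_1,W_1)$. We say that $P\in\Db(X_1\times X_2)$ \emph{lifts} if it is the direct image of an $\alpha^{-1}$-twisted equivariant complex on the derived fibre product $X_1\times_{\A}X_2$.

\begin{thm}[Theorem \ref{main}]\label{A}
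Suppose that $\Phi_P:\Db(X_1)\to\Db(X_2)$ is an equivalence (resp.\ is fully faithful, with $\Supp P$ proper over $X_1$). Let $(X_2,W_2)^G$ be any gauged LG model with $G$ connected. Then $P$ lifts for exactly one action of $G$ on $X_1$, one semi-invariant function $W_1$, and one twist $\alpha$ up to isomorphism. The induced functor
\[
\widetilde\Phi:\Dcoh_{G,\alpha}(X_1,W_1)\longrightarrow\Dcoh_G(X_2,W_2)
\]
is an equivalence (resp.\ fully faithful).

For disconnected $G$ the same conclusion holds if and only if
\begin{itemize}
\item[$(\ast)$] each component of $G_{\bar k}$ contains an element which preserves the set of isomorphism classes of the objects $\Phi_P(\cO_x)$, $x\in X_1(\bar k)$.
\end{itemize}
\end{thm}

If a lift is given, as in \cite{BP} and \cite{H}, no condition on the support is needed, and we can allow stacks.

\begin{thm}[Theorem \ref{descent}]\label{B}
Let $(X_i,W_i)^G$ be gauged LG models, where the $X_i$ are tame separated Deligne--Mumford stacks of finite type. Let $P\in\Db(X_1\times X_2)$ be the direct image of a $G$-equivariant complex on $X_1\times_{\A}X_2$. If $\Phi_P:\Db(X_1)\to\Db(X_2)$ is an equivalence (resp.\ fully faithful), then so is $\widetilde\Phi:\Dcoh_G(X_1,W_1)\to\Dcoh_G(X_2,W_2)$.
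\end{thm}

The twist often disappears. In the next two corollaries $k=\bar k$, the group $G$ is smooth and connected, and $P$ is as in Theorem \ref{A}.

\begin{cor}\label{C}
If $X_1$ is a normal variety, then $\alpha$ comes from a central extension of $G$ by $\Gm$. It is trivial if and only if the class of this extension in the finite group $\Pic(G)$ vanishes. In particular there is no twist if $G$ is solvable, is a product of general linear groups, or is semisimple and simply connected.
\end{cor}

\begin{cor}\label{Dd}
Let $(X_i,W_i)^G$ be models on varieties, and let $\phi:X_1\dashrightarrow X_2$ be an equivariant birational map with $\phi^*W_2=W_1$. If $\Phi_P(\cO_x)\cong\cO_{\phi(x)}$ for general $x$, then there is an equivalence (resp.\ a fully faithful functor) $\Dcoh_G(X_1,W_1)\to\Dcoh_G(X_2,W_2)$.
\end{cor}

Thus, for connected groups, an instance of \cite[Conjecture 1.3]{H} on $K$-equivalent models follows from any Fourier--Mukai equivalence of the underlying varieties which extends the birational map. Finally, we can lift whole decompositions.

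\begin{thm}\label{E}
Let $(X,W)^G$ be a gauged LG model on a scheme, with $G$ connected.
\begin{itemize}
\item[(1)] Let $\Db(X)=\langle\Db(Y_1),\dots,\Db(Y_n)\rangle$, where the embeddings are integral functors with right adjoints. Then there are actions, twists and potentials on the schemes $Y_a$ such that
\[
\Dcoh_G(X,W)=\langle\Dcoh_{G,\alpha_1}(Y_1,W_1),\dots,\Dcoh_{G,\alpha_n}(Y_n,W_n)\rangle.
\]
\item[(2)] Let $X$ be smooth over $k=\bar k$, and let $\Db(X)=\langle\cA,\cB\rangle$ with $\cA$ admissible. Then $\Dcoh_G(X,W)=\langle\widetilde\cA,\widetilde\cB\rangle$. Here $\widetilde\cA$ consists of the totalizations of complexes of factorizations whose two components lie in $\cA$, and likewise for $\widetilde\cB$.
\end{itemize}
\end{thm}

The examples in Section \ref{examples} show that Theorem \ref{A} and Corollary \ref{C} are sharp as statements about the given kernel. Every class in $\Pic(G)$ occurs as a twist, normality is needed, and $(\ast)$ can fail. The support condition for embeddings cannot be dropped, even for smooth quasi-projective varieties and $G=\Gm$.

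For equivalences of smooth projective varieties, the correspondence between actions of connected groups goes back to Rouquier \cite[Th\'eor\`eme 4.18]{R}; Olsson \cite{Ol} proved a twisted version. In that setting all potentials are constant. Related results on proper varieties are the equivariance of exceptional objects \cite{Po2} and the rigidity of semiorthogonal decompositions \cite{KO}. Twists appear in the work of Ploog \cite{Pl} and Elagin \cite{E1}. Descent and base change for functors already defined over the base are studied in \cite{E2,BS,GLMP}, and the descent step in Theorem \ref{B} follows this line. Decompositions of ungauged factorization categories for blow-ups and projective bundles are due to Lunts and Schn\"urer \cite{LS}.

\subsection{Sketch of the proof of Theorem \ref{A}}
\textbf{1st step:} We regard $X_1$ as a moduli space of the objects $P_x=\Phi_P(\cO_x)$. Being of the form $P_x$ is an open condition, so a general translate $g_*P_x$ is of this form. By properness, every translate receives a nonzero map from some $P_{x'}$. Translating once more shows that this map is invertible. This gives the action and the twist, and uses no adjoint of $\Phi_P$.

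\textbf{2nd step:} We have $\End(P)=\cO(X_1)$ and $\Ext^{<0}(P,P)=0$. The first fact defines $W_1$. The second removes all obstructions to lifting $P$.

\textbf{3rd step:} Factorizations are coherent sheaves on a flat base change of $[X/G]$, and $\Dcoh_G(X,W)$ is a Verdier quotient of their derived category. We show that full faithfulness survives both the base change and the quotient.

\subsection{Plan of the paper}
Section 2 collects properties of kernels, and Section 3 constructs the action. Section 4 describes factorization categories as quotients. Section 5 contains the proofs of the main results and the examples.

\subsection{Notation and convention}
Schemes are separated and of finite type over $k$ unless stated otherwise, and varieties are integral schemes. Functors on complexes and fibre products are derived. We write $\D(X)$ for the stable $\infty$-category of quasi-coherent complexes, $\Dq(X)$ for its bounded part, and $\Db(X)$ for the bounded complexes with coherent cohomology. The projections from $X_1\times X_2$ are $\pi_i$, and $\Phi_P=\pi_{2*}(\pi_1^*(-)\otimes P)$. We use the following standard facts.
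\begin{itemize}
\item $\D(-)$ satisfies fppf descent. Base change and the projection formula hold for concentrated morphisms \cite{BFN,HR}, and we push forward only along such morphisms.
\item For a scheme $X$, the category $\D(X)$ is compactly generated, and its compact objects are the perfect complexes. Each $E\in\Db(X)$ receives a map from a perfect complex whose cone lies in arbitrarily low degrees \cite[Theorem 4.1]{LN}.
\item On a noetherian algebraic stack $\cX$ with affine diagonal, $\Db({\rm coh}\,\cX)\cong\Db(\cX)$ \cite[\S2]{AB}. For $E\in\Db(\cX)$, the functor $\Hom(E,-)$ commutes with filtered colimits which are uniformly bounded below.
\end{itemize}
In statements marked $\dagger$, the $X_i$ may be tame separated Deligne--Mumford stacks of finite type. Compact generation by perfect complexes still holds for these \cite{HR}. The sheaf $\cO_x$ then means the direct image along a finite morphism $x$ from the spectrum of a field.

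\section{Kernels of integral functors}

\subsection{Supports and adjoints}
\begin{dfn}
A \textbf{kernel} is an object $P\in\Db(X_1\times X_2)$ such that $\Phi_P$ maps $\Db(X_1)$ to $\Db(X_2)$. We say that $P$ is fully faithful, is an equivalence, or has a right adjoint, if this restricted functor has that property.
\end{dfn}

\begin{lem}\label{proper2}
Let $P\in\Db(X_1\times X_2)$. If $\Phi_P$ takes perfect complexes to $\Db(X_2)$, then $Z=\Supp P$ is proper over $X_2$.
\end{lem}
\begin{proof}
We may assume that $X_2$ is affine. Perfect complexes on $X_1\times X_2$ are then thickly generated by pull-backs from $X_1$. So $\pi_{2*}(F\otimes P)$ has coherent cohomology for all perfect $F$, and by approximation for all coherent sheaves $F$.

Suppose that $Z$ is not proper over $X_2$, and embed it densely in a proper $X_2$-scheme $\overline Z$. Choose a closed integral curve $\overline C\subset\overline Z$ which meets both $Z$ and its complement. The curve $C=\overline C\cap Z$ is affine and is not finite over $X_2$. Taking $F=\cO_C$, we see that each $H^0(C,\cH^i(P|_C))$ is a finite $\cO(X_2)$-module. By Nakayama's lemma some $\cH^i(P|_C)$ has positive rank, so it contains $\cO_C$. Hence $\cO(C)$ is finite over $\cO(X_2)$, a contradiction.
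\end{proof}

\begin{lem}[$\dagger$]\label{tor}
Let $P$ be a kernel.
\begin{itemize}
\item[(1)] $P$ has finite Tor-dimension over $X_1$. Hence $\Phi_P$ has finite cohomological amplitude.
\item[(2)] If $P$ has a right adjoint, then the right adjoint $\Psi$ of $\Phi_P:\D(X_1)\to\D(X_2)$ commutes with colimits and preserves $\Db$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $z$ be a closed point over $x\in X_1$. On an affine \'etale neighbourhood of $z$, represent $P$ by a bounded above complex $F^\bullet$ of finite free modules. Put $M={\rm coker}(F^{-n-1}\to F^{-n})$. Since $P$ and $\Phi_P(\cO_x)$ are bounded, $\Tor_1^{\cO_{X_1}}(M,k(x))=0$ for large $n$. By the local criterion $M$ is flat over $X_1$ at $z$, hence near $z$. So $P$ is locally a bounded complex of $X_1$-flat sheaves.

(2) Let $\Psi_0$ be the adjoint on $\Db$. For $E$ perfect and $y$ a closed point, $\Hom(\Phi_PE,\cO_y[i])=\Hom(E,\Psi_0\cO_y[i])$ vanishes for $i\gg0$. So $\Phi_PE$ is perfect, and $\Psi$ commutes with colimits. For $F\in\Db(X_2)$, the natural map $\Psi_0F\to\Psi F$ is bijective on morphisms from perfect complexes, so it is an isomorphism.
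\end{proof}

\begin{lem}\label{proper1}
If a kernel $P$ has a right adjoint, then $\Supp P$ is proper over $X_1$.
\end{lem}
\begin{proof}
Let $\omega$ be a dualizing complex on $X_2$. The object $P^*=\cH om(P,\pi_2^!\omega)$ lies in $\Db(X_1\times X_2)$ and has the same support as $P$. This support is proper over $X_2$. So Grothendieck duality gives
\[
\Hom(\Phi_PE,F\otimes\omega)\cong\Hom\bigl(E,\pi_{1*}(P^*\otimes\pi_2^*F)\bigr)
\]
for $E\in\D(X_1)$ and $F$ perfect. Thus $\pi_{1*}(P^*\otimes\pi_2^*F)\cong\Psi(F\otimes\omega)$ lies in $\Db(X_1)$. Apply Lemma \ref{proper2} to $P^*$ with the factors exchanged.
\end{proof}

\subsection{Base change}
Let $B$ be $\Spec k$ or $\A$, and let the $X_i$ be given over $B$. Suppose that a kernel $P$ is the direct image of $P'\in\D(X_1\times_BX_2)$. Let $T$ be a quasi-compact separated scheme flat over $B$, not necessarily of finite type. The pull-back of $P'$ defines $\Phi_{P,T}:\D(T\times_BX_1)\to\D(T\times_BX_2)$.

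\begin{lem}[$\dagger$]\label{bc}
If $P$ is fully faithful, then $\Phi_{P,T}$ is fully faithful on $\Dq$. Let $Q$ be a second kernel over $B$ with target $X_2$. If $\RHom(\Phi_QE,\Phi_PF)=0$ for all $E,F$ in $\Db$, then $\RHom(\Phi_{Q,T}E,\Phi_{P,T}F)=0$ for all $E,F$ in $\Dq$.
\end{lem}
\begin{proof}
Let $C(E,F)$ be the cone of $\RHom(E,F)\to\RHom(\Phi_{P,T}E,\Phi_{P,T}F)$ in the first case, and $\RHom(\Phi_{Q,T}E,\Phi_{P,T}F)$ in the second. It takes colimits in $E$ to limits. We must show that it vanishes.

Let $T=B$. A quasi-coherent sheaf is the filtered colimit of its coherent subsheaves, and $\Phi_P$ has finite amplitude. So $C(E,F)=0$ for $E\in\Db$ and $F\in\Dq$. Taking colimits in $E$ gives the claim.

Let $T$ be affine, and write $p$ for the projections $T\times_BX_i\to X_i$. The category $\D(T\times_BX_i)$ consists of the $\cO(T)$-modules in $\D(X_i)$, and $\Phi_{P,T}$ is the functor induced on modules. It therefore commutes with $p^*$, $p_*$ and their adjunction. So $C(p^*E,F)=C(E,p_*F)=0$ for bounded $E,F$. Any bounded $E'$ is the colimit of its bar resolution, whose terms $(p^*p_*)^{n+1}E'$ are pull-backs of bounded complexes by flatness. This proves the affine case. The general case follows by Zariski descent.
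\end{proof}

For a morphism $x:T\to X_1$ put $P_x=(x\times1)^*P\in\Db(T\times X_2)$. Take $B=\Spec k$. For a line bundle $\cL$ on $T$, the object $\cL\otimes P_x$ is the image under $\Phi_{P,T}$ of the sheaf $\cL$ placed on the graph of $x$. Lemma \ref{bc} gives the following.

\begin{cor}\label{hom}
Let $P$ be a fully faithful kernel.
\begin{itemize}
\item[(1)] $\Ext^{<0}(P_x,P_x)=0$, and $\Hom(\cL,\cL')\to\Hom(\cL\otimes P_x,\cL'\otimes P_x)$ is bijective.
\item[(2)] If $\cL\otimes P_x\cong\cL'\otimes P_{x'}$, then $x=x'$.
\end{itemize}
\end{cor}

\section{Transport of group actions}
In this section $P$ is a fully faithful kernel whose support is proper over $X_1$. By Lemmas \ref{proper2}, \ref{tor} and \ref{bc}, the same holds over $\bar k$. A \textbf{$P$-point} is an object isomorphic to $P_x$ for some $x\in X_1(\bar k)$. Every nonzero morphism between $P$-points is invertible.

\subsection{Families of $P$-points}
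The next proposition says that $X_1$ is open in the moduli of complexes on $X_2$. For equivalences of smooth projective varieties this idea is used in \cite{LO}.

\begin{prop}\label{moduli}
Let $\cE\in\Db(T\times X_2)$ have finite Tor-dimension and proper support over a scheme $T$.
\begin{itemize}
\item[(1)] The set of $(t,x)\in(T\times X_1)(\bar k)$ with $\Hom(P_x,\cE_t)\neq0$ is closed.
\item[(2)] The set of $t\in T(\bar k)$ for which $\cE_t$ is a $P$-point is open.
\item[(3)] If all $\cE_t$ are $P$-points, then $\cE\cong\cL\otimes P_f$ for a morphism $f:T\to X_1$ and a line bundle $\cL$ on $T$.
\end{itemize}
\end{prop}
\begin{proof}
Put $V=T\times X_1$, let $\pi:V\times X_2\to V$ be the projection, and let $P_V,\cE_V$ be the pull-backs to $V\times X_2$. There is an integer $a$ such that $\cE_V\otimes\pi^*M$ lies in degrees $\ge a$ for all quasi-coherent sheaves $M$ on $V$. Choose a perfect $Q\to P_V$ with cone in degrees $\le a-3$. The complex $\pi_*(Q^\vee\otimes\cE_V)$ is coherent of finite Tor-dimension, hence perfect. Let $K$ be its dual. The projection formula gives natural isomorphisms
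\begin{equation}\label{K}
\Ext^i(K,M)\cong\Ext^i(P_V,\cE_V\otimes\pi^*M)\qquad(i\le1).
\end{equation}
They also hold over open subsets of $V$ and over $\bar k$.

Assume for now that $k=\bar k$. Taking $M=\cO_{(t,x)}$, we obtain (1) from semicontinuity for $K^\vee$.

Suppose that $\cE_t\cong P_x$, and let $K_t$ be the restriction of $K$ to $\{t\}\times X_1$. For a quasi-coherent sheaf $M$ on $X_1$ and $i\le1$, \eqref{K} and Lemma \ref{bc} give
\[
\Ext^i(K_t,M)\cong\Ext^i(P,M\boxtimes P_x)\cong\Ext^i(\cO_\Delta,M\boxtimes\cO_x)\cong\Ext^i(\cO_x,M).
\]
Taking $M$ injective shows that $\cH^j(K_t)=0$ for $j>0$ and for $j=-1$. The case $i=0$ then gives $\cH^0(K_t)\cong\cO_x$.

So $K$ lies in degrees $\le0$ near $\{t\}\times X_1$, and $N=\cH^0(K)$ restricts to the sheaf $\cO_x$ on this fibre. Moreover $\Tor_1^{\cO_T}(N,k(t))$ is a quotient of $\cH^{-1}(K_t)=0$. Hence, near $(t,x)$, the sheaf $N$ is a line bundle on its scheme-theoretic support $Z$, and $Z\to T$ is flat with fibre $\Spec k$ over $t$. After shrinking $V$ around $(t,x)$, the morphism $Z\to T$ is \'etale.

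By \eqref{K}, the map $K\to N$ gives a morphism $u:P_Z\to N\otimes\cE_Z$ on $Z\times X_2$. Its fibre at $(t,x)$ corresponds to the nonzero map $K\to\cO_{(t,x)}$, so this fibre is invertible. The cone of $u$ has proper support over $Z$. So $u$ is invertible over a neighbourhood of $(t,x)$ in $Z$. The image of this neighbourhood is open in $T$, which proves (2).

For (3), let $k$ be arbitrary and do not shrink $V$. The above argument over $\bar k$ shows that $K$ lies in degrees $\le0$, that $N$ is a line bundle on $Z$, and that $u$ is invertible. It also shows that $Z\to T$ is \'etale and bijective on $\bar k$-points. So $Z$ is the graph of a morphism $f$, and $\cE\cong N^{-1}\otimes P_f$.
\end{proof}

\begin{prop}\label{rigid}
Let $k=\bar k$, and let $G$ be connected and act on $X_2$. Then $g_*P_x$ is a $P$-point for all $g\in G(k)$ and $x\in X_1(k)$.
\end{prop}
\begin{proof}
Let $U_x\subset G(k)$ be the set of $g$ for which $g_*P_x$ is a $P$-point. It is open by Proposition \ref{moduli}(2), and it contains the identity. Since $G$ is irreducible, $U_x$ is dense.

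Fix $x$ and a closed point $y\in\Supp P_x$, and consider
\[
\Gamma=\{(g,x')\mid\Hom(P_{x'},g_*P_x)\neq0,\ (x',gy)\in\Supp P\}.
\]
By Proposition \ref{moduli}(1), this is closed in the pull-back of $\Supp P\to X_2$ along $g\mapsto gy$. So $\Gamma$ is proper over $G$ by Lemma \ref{proper2}. Its image contains $U_x$, and is therefore all of $G(k)$.

Thus for any $g$ there is a nonzero map $v:P_{x'}\to g_*P_x$. Choose $h\in U_{x'}\cap U_xg^{-1}$. Then $h_*v$ is a nonzero map between $P$-points. It is invertible, and hence so is $v$.
\end{proof}

\subsection{Twisted linearizations}
Below, $g,h,x$ denote points with values in a scheme $T$, and $g_*$ is the direct image along the corresponding automorphism of $T\times X_2$.

\begin{dfn}
Let $G$ act on $X_1$ and $X_2$. A \textbf{twist} $\alpha=(\cL,\mu)$ is a line bundle $\cL$ on $G\times X_1$ with an associative isomorphism $\mu:\cL_{h,x}\otimes\cL_{g,hx}\to\cL_{gh,x}$ on $G\times G\times X_1$. An \textbf{$\alpha$-linearization} of $P$ is an isomorphism
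\[
\theta_{g,x}:g_*P_x\longrightarrow\cL_{g,x}\otimes P_{gx}
\]
on $G\times X_1\times X_2$ such that $\theta_{gh,x}=\mu\circ\theta_{g,hx}\circ g_*\theta_{h,x}$ in the triangulated derived category.
\end{dfn}

\begin{thm}\label{action}
Let $G$ act on $X_2$. There exist an action on $X_1$, a twist $\alpha$ and an $\alpha$-linearization $\theta$ of $P$ if and only if $(\ast)$ holds. The action is unique, and $(\alpha,\theta)$ is unique up to unique isomorphism.
\end{thm}
\begin{proof}
Restricting $\theta$ to $\bar k$-points shows that $(\ast)$ is necessary. Conversely, $(\ast)$ and Proposition \ref{rigid} show that all of $G(\bar k)$ preserves $P$-points. Apply Proposition \ref{moduli}(3) to the universal family $g_*P_x$ over $T=G\times X_1$. We obtain $\sigma:G\times X_1\to X_1$, a line bundle $\cL$, and an isomorphism $\theta:g_*P_x\to\cL_{g,x}\otimes P_{\sigma(g,x)}$. Computing $g_*h_*P_x$ in two ways gives
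\[
\cL_{h,x}\otimes\cL_{g,\sigma(h,x)}\otimes P_{\sigma(g,\sigma(h,x))}\cong\cL_{gh,x}\otimes P_{\sigma(gh,x)}.
\]
By Corollary \ref{hom}(2), $\sigma$ is associative, and likewise $\sigma(e,x)=x$. By Corollary \ref{hom}(1), the displayed isomorphism comes from a unique $\mu$. The two sides of the associativity condition for $\mu$ induce the same comparison between two expressions for $(g_1g_2g_3)_*P_x$, so they are equal. Uniqueness follows from the same corollary.
\end{proof}

\section{Derived factorization categories}

\subsection{Twisted factorizations}
Put $S=[\A/G]$, where $G$ acts through $\chi$. A gauged LG model $(X,W)^G$ amounts to a morphism $[X/G]\to S$ whose base change to $\A$ is $W:X\to\A$. A twist $\alpha$ makes the complement $R$ of the zero section in $\cL$ into a flat groupoid $R\rightrightarrows X$. Its quotient $\cX$ is a $\Gm$-gerbe over $[X/G]$ trivialized over $X$, and it has affine diagonal. When $X$ is a stack, we take these descriptions as the definitions.

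Let ${\rm coh}_{G,\alpha}X$ be the category of coherent sheaves of weight $1$ on $\cX$. These are the coherent sheaves $E$ on $X$ with isomorphisms $\cL_{g,x}\otimes E_x\to E_{gx}$ compatible with $\mu$. Put $L=\cO(\chi)$. Let $\cF$ be the abelian category of factorizations
\[
E=(E_1\to E_0\to E_1\otimes L)
\]
in ${\rm coh}_{G,\alpha}X$, both composites being $W$. The category $\Dcoh_{G,\alpha}(X,W)$ is the quotient of the homotopy category of factorizations by the thick subcategory generated by totalizations of short exact sequences. For trivial $\alpha$ this is the definition in \cite{EP,H}. We do not pass to idempotent completions.

The component functors $c_i(E)=E_i$ have exact left adjoints
\[
f_0(A)=(A\otimes L^{-1}\xrightarrow{W}A\xrightarrow{1}A),\qquad
f_1(A)=(A\xrightarrow{1}A\xrightarrow{W}A\otimes L).
\]
Let $\cN\subset\Db(\cF)$ be the thick subcategory generated by all the objects $f_i(A)$.

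\begin{lem}[$\dagger$]\label{quot}
Totalization induces an equivalence $\Db(\cF)/\cN\cong\Dcoh_{G,\alpha}(X,W)$.
\end{lem}
\begin{proof}
With the componentwise split exact sequences, $\cF$ is a Frobenius category. Its projective-injective objects are the summands of the objects $f_0(A)\oplus f_1(A')$, and its stable category is the homotopy category of factorizations. By \cite{KV}, the stable category of a Frobenius category is naturally equivalent to its bounded derived category modulo the projective-injectives. Here the latter is the quotient of ${\rm K^b}(\cF)$ by the $f_i(A)$ and the componentwise split short exact sequences. Totalization kills these and is the identity on $\cF$, so it is the inverse equivalence. Now divide both sides by all short exact sequences.
\end{proof}

Call a sequence $F=F^0\to F^1\to\cdots$ in $\Db(\cF)$ \textbf{good} if each arrow has its cone in $\cN$ and is sent to zero by $c_0$ and $c_1$. The next formula is analogous to inverting the Eisenbud operator on a hypersurface; compare \cite{Pr}.

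\begin{lem}[$\dagger$]\label{good}
Every $F$ begins a good sequence. For any good sequence and any $E$,
\[
\Hom_{\Db(\cF)/\cN}(E,F)=\varinjlim_n\Hom_{\Db(\cF)}(E,F^n).
\]
\end{lem}
\begin{proof}
The counit $f_0c_0F^n\oplus f_1c_1F^n\to F^n$ becomes a split epimorphism under each $c_i$. Taking its cone as $F^{n+1}$ gives a good sequence.

For any good sequence, the cohomological functor $H=\varinjlim\Hom(-,F^n)$ vanishes on the objects $f_i(A)[m]$ by adjunction. So it vanishes on $\cN$ and inverts morphisms with cone in $\cN$. Hence every roof $E\leftarrow E'\to F$ comes from $H(E)$. A map $E\to F^n$ which is zero in the quotient factors through an object of $\cN$, so it is zero in $H(E)$.
\end{proof}

\subsection{The root stack}\label{root}
We recall the description of factorizations by a square root of $W$; see for example \cite[\S6]{LSi}. Let $\widehat G=\{(g,\lambda)\in G\times\Gm\mid\chi(g)=\lambda^2\}$ act on $\A_y=\Spec k[y]$ through $\lambda$. Put $\widehat S=[\A_y/\widehat G]$ and $M=\cO(\lambda)$. The map $y\mapsto y^2$ defines a flat morphism $\widehat S\to S$. Let $\rho:\widehat\cX\to\cX$ be its base change.

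Locally on $\cX$, a sheaf on $\widehat\cX$ is a $\mu_2$-equivariant, that is $\mathbb Z/2$-graded, module over $\cO[y]/(y^2-W)$. Hence, in any characteristic and for any $W$, the functor
\[
E\longmapsto\bigl(\rho_*(E\otimes M^{-1})\xrightarrow{y}\rho_*E\xrightarrow{y}\rho_*(E\otimes M)\bigr)
\]
identifies coherent sheaves of weight $1$ on $\widehat\cX$ with $\cF$. So $\Db(\cF)$ is the weight $1$ part of $\Db(\widehat\cX)$, and
\begin{equation}\label{cf}
c_i=\rho_*(-\otimes M^{-i}),\qquad f_i=\rho^*(-)\otimes M^i.
\end{equation}
These functors are $t$-exact on the unbounded categories. An object $E\in\D(\widehat\cX)$ lies in $\Db$ (resp.\ is zero) if and only if the pull-backs of $c_0E$ and $c_1E$ to $X$ lie in $\Db$ (resp.\ are zero).

\section{Main results}
Given models $(X_i,W_i)^G$ and a twist $\alpha$ on $X_1$, let $\cX_1$ be the gerbe of $\alpha$ and let $\cX_2=[X_2/G]$. Let $j:X_1\times_{\A}X_2\to X_1\times X_2$ be the natural map. A \textbf{lift} of a kernel $P$ is an object $\cP\in\D(\cX_1\times_S\cX_2)$ of weight $-1$ whose pull-back $P'$ to $X_1\times_{\A}X_2$ satisfies $j_*P'\cong P$.

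\subsection{Lifting the kernel}
\begin{prop}\label{lift}
Let $G$ act on schemes $X_1$ and $X_2$, and let $P$ be a fully faithful kernel with an $\alpha$-linearization $\theta$. For each $\chi$-semi-invariant function $W_2$ on $X_2$, there is a unique $\chi$-semi-invariant function $W_1$ on $X_1$ for which $P$ has a lift.
\end{prop}
\begin{proof}
By Corollary \ref{hom}, $\End(P)=\cO(X_1)$. So exactly one function $W_1$ acts on $P$ as $W_2$ does, and this condition is necessary for a lift. The function $W_2$ acts on $g_*P_x$ as $\chi(g)W_1(x)$, and on $P_{gx}$ as $W_1(gx)$. Using $\theta$ and Corollary \ref{hom}, we find $W_1(gx)=\chi(g)W_1(x)$.

The category $\D(X_1\times X_2)$ is linear over $\Lambda=k[t_1,t_2]$, with $t_i$ acting as $W_i$. The modules in it over $\Lambda'=\Lambda/(t_1-t_2)$ form $\D(X_1\times_{\A}X_2)$. A $\Lambda'$-module structure on $P$ is a morphism $\Lambda'\to\RHom(P,P)$ of $\mathbb E_1$-algebras over $\Lambda$ \cite[\S4.7.1]{Lu}. Since $\Ext^{<0}(P,P)=0$, the connective cover of the target is the ordinary ring $\End(P)$. In this ring $t_1=t_2$. So the morphism exists, and we obtain $P'$ with $j_*P'\cong P$.

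It remains to descend $P'$. Let $R_\bullet$ be the nerve of $R\rightrightarrows X_1$. Put $Z_n=R_n\times_S\cX_2$ and $V_n=R_n\times_{BG}\cX_2\cong R_n\times X_2$. Each $j:Z_n\to V_n$ is the derived zero locus of a function, and $\D(\cX_1\times_S\cX_2)=\varprojlim\D(Z_\bullet)$.

The bundle $\cL$ is canonically trivial on $R$. So $\theta$ gives an isomorphism, homogeneous of weight $-1$, between the two pull-backs of $P$ to $V_1$. It satisfies the cocycle condition on $V_2$. In particular the $n+1$ pull-backs of $P$ to $V_n$ are isomorphic. By Corollary \ref{hom} there are no negative extensions between them.

Let $A,A'$ be two of the pull-backs of $P'$ to $Z_n$. By base change, $j_*A$ and $j_*A'$ are the corresponding pull-backs of $P$. The Koszul triangle $A[1]\to j^*j_*A\to A$ gives exact sequences
\[
\Ext^{i-2}(A,A')\to\Ext^i(A,A')\to\Ext^i(j_*A,j_*A')\to\Ext^{i-1}(A,A').
\]
As $A$ and $A'$ are bounded, $\Ext^i(A,A')=0$ for $i\ll0$. By increasing induction, $\Ext^{<0}(A,A')=0$ and $\Hom(A,A')=\Hom(j_*A,j_*A')$. So $\theta$ lifts uniquely to $Z_1$, and the lift satisfies the cocycle condition.

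We conclude as in the gluing lemma of \cite[\S3.2]{BBD}. Since negative extensions vanish, the pull-backs of $P'$ span ordinary groupoids inside the maximal $\infty$-groupoids of the $\D(Z_n)$. The limit of this cosimplicial groupoid is the groupoid of ordinary descent data. Hence $(P',\theta)$ defines the required $\cP$.
\end{proof}

\subsection{The induced functor}
\begin{thm}[$\dagger$]\label{descent}
A lift of a kernel $P$ induces an exact functor
\[
\widetilde\Phi:\Dcoh_{G,\alpha}(X_1,W_1)\to\Dcoh_G(X_2,W_2)
\]
with the following properties.
\begin{itemize}
\item[(1)] If $P$ is fully faithful, then so is $\widetilde\Phi$.
\item[(2)] If $P$ has a right adjoint, then so does $\widetilde\Phi$.
\item[(3)] Let finitely many fully faithful kernels with right adjoints give a semiorthogonal decomposition of $\Db(X_2)$. Then any lifts of them give a semiorthogonal decomposition of $\Dcoh_G(X_2,W_2)$.
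\end{itemize}
In particular, if $P$ is an equivalence, then so is $\widetilde\Phi$.
\end{thm}
\begin{proof}
For flat $T\to S$, the pull-back of $\cP$ defines an integral functor $\Phi_T$ from the weight $1$ part of $\D(T\times_S\cX_1)$ to $\D(T\times_S\cX_2)$. These functors commute with pull-back in $T$. If $T$ is an affine scheme and $T\to S$ factors through a flat map to $\A$, then $T\times_S\cX_1=(T\times_{\A}X_1)\times B\Gm$, and $\Phi_T$ is the functor $\Phi_{P,T}$ of Lemma \ref{bc}.

Put $\widehat\Phi=\Phi_{\widehat S}$. Base change, the projection formula and \eqref{cf} give
\begin{equation}\label{comm}
c_i\widehat\Phi\cong\Phi_Sc_i,\qquad\widehat\Phi f_i\cong f_i\Phi_S.
\end{equation}
The functor $\Phi_S$ preserves $\Db$, since its pull-back to $\A$ is $\Phi_P$. By \eqref{comm} and Section \ref{root}, $\widehat\Phi$ restricts to $\Db(\cF_1)\to\Db(\cF_2)$, maps $\cN_1$ to $\cN_2$, and preserves good sequences. We define $\widetilde\Phi$ as the induced functor on the quotients of Lemma \ref{quot}.

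(1) The \v Cech nerve of $\A_y\to\widehat S$ has terms $T_n=\widehat G^n\times\A_y$. They are affine, and flat over both $\widehat S$ and $\A$. Each $\Phi_{T_n}$ is fully faithful on bounded complexes by Lemma \ref{bc}. Mapping complexes over $\widehat S$ are the limits of those over the $T_n$. So $\widehat\Phi$ is fully faithful on $\Db(\cF_1)$. Since it preserves good sequences, $\widetilde\Phi$ is fully faithful by Lemma \ref{good}.

(2) The functor $\Psi$ of Lemma \ref{tor} commutes with colimits, so it is linear over $\cO(\A)$. For $T$ affine over $\A$, the right adjoint $\Psi_T$ of $\Phi_T$ is therefore the functor induced by $\Psi$ on $\cO(T)$-modules. It commutes with pull-back along affine morphisms $T'\to T$. By descent, these adjoints define right adjoints $\Psi_S$ and $\widehat\Psi$ of $\Phi_S$ and $\widehat\Phi$, compatible with pull-back.

Thus $\widehat\Psi f_i\cong f_i\Psi_S$ by \eqref{cf}. Taking right adjoints in the second isomorphism of \eqref{comm} gives $c_i\widehat\Psi\cong\Psi_Sc_i$. Since $\Psi$ preserves $\Db$, it follows that $\widehat\Psi$ preserves $\Db$ and maps $\cN_2$ to $\cN_1$. So the adjunction passes to the quotients.

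(3) Index the kernels by $a$. The argument of (1), with the second part of Lemma \ref{bc}, shows that the images of the $\widehat\Phi_a$ are semiorthogonal, and so are those of the $\widetilde\Phi_a$. By (2), the images of the $\widehat\Phi_a$ generate a right admissible subcategory of $\Db(\cF_2)$. Let $E$ lie in its right orthogonal, so that $\widehat\Psi_aE=0$ for all $a$. Then the pull-backs of $c_0E$ and $c_1E$ to $X_2$ are killed by all the $\Psi_a$. They vanish, and so does $E$. Hence the images generate $\Db(\cF_2)$, and also its quotient.
\end{proof}

Theorem \ref{B} is the case of trivial $\alpha$. A complex on the classical fibre product gives a lift by direct image.

\begin{rem}
In the setting of \cite[Theorem 1.1]{H}, our $\widetilde\Phi$ is the functor $\Phi_{\widetilde P_G}$ defined there. Indeed, let $E$ be a factorization with locally free components. Then $\widehat\Phi(E)$ is computed by applying $\pi_{2*}$ to a bounded resolution of $\pi_1^*E\otimes j_*P_G$ by factorizations of $W_2$ with $\pi_{2*}$-acyclic components. The totalization of the result computes $\Phi_{\widetilde P_G}(E)$.
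\end{rem}

\subsection{Main theorem}
\begin{thm}\label{main}
Let $P$ be a kernel between schemes which is an equivalence (resp.\ is fully faithful with support proper over $X_1$), and let $(X_2,W_2)^G$ be a gauged LG model. Then $P$ has a lift for some action, twist and potential on $X_1$ if and only if $(\ast)$ holds. This is always the case for connected $G$. These data are unique, the twist up to isomorphism, and $\widetilde\Phi$ is an equivalence (resp.\ fully faithful).
\end{thm}
\begin{proof}
By Lemma \ref{proper1}, the support is proper over $X_1$ in both cases. A lift induces an $\alpha$-linearization of $P$. So existence and uniqueness follow from Theorem \ref{action} and Proposition \ref{lift}. If $G$ is connected, then so is $G_{\bar k}$, and the identity element verifies $(\ast)$. The last assertion is Theorem \ref{descent}.
\end{proof}

\subsection{Applications}
\subsubsection{Removing the twist}
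\begin{proof}[Proof of Corollary \ref{C}]
We use three facts from \cite[\S2]{Br}. The group $\Pic(G)$ is finite. For a normal variety $X_1$ we have $\Pic(G\times X_1)=\Pic(G)\times\Pic(X_1)$. A unit on $G\times G\times X_1$ which equals $1$ whenever one of the two group coordinates is $e$ equals $1$ identically.

The map $\mu$ trivializes $\cL$ along $\{e\}\times X_1$, and is then the identity when $g=e$ or $h=e$. So $\cL$, with this trivialization, is the pull-back of a line bundle $\cL_0$ on $G$ trivialized at $e$. By the third fact, $\mu$ is the pull-back of its restriction to $G\times G\times\{x_0\}$. It therefore makes the complement of the zero section in $\cL_0$ into a central extension of $G$. If $\cL_0$ is trivial, the third fact gives $\mu=1$. The converse is clear. The listed groups have trivial Picard group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Dd}]
For general $(g,x)$ we have $g_*P_x\cong\cO_{\phi(gx)}\cong P_{gx}$, and $W_2$ acts on $P_x$ as $W_2(\phi(x))=W_1(x)$. Since $G\times X_1$ is a variety, the action and potential of Theorem \ref{main} are the given ones. The direct image of $\cP$ on $\cX_1$ has weight $-1$. Its pull-back $\pi_{1*}P$ to $X_1$ is perfect, by Lemma \ref{tor} and properness, and has rank $1$. So its determinant is a line bundle of weight $-1$ on $\cX_1$. Tensoring with this bundle identifies $\Dcoh_{G,\alpha}(X_1,W_1)$ with $\Dcoh_G(X_1,W_1)$.
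\end{proof}

\subsubsection{Semiorthogonal decompositions}
Theorem \ref{E}(1) follows from Lemma \ref{proper1}, Theorem \ref{main} and Theorem \ref{descent}(3). The invariance argument for part (2) is in the spirit of \cite{Po1,KO}.

\begin{proof}[Proof of Theorem \ref{E}(2)]
The category $\Db(X\times X)$ is thickly generated by external products. So it decomposes into the thick closures of $\Db(X)\boxtimes\cA$ and $\Db(X)\boxtimes\cB$. Let $B\to\cO_\Delta\to A$ be the resulting triangle. Then $\Phi_A$ and $\Phi_B$ are the projections onto $\cA$ and $\cB$. Since $\cA$ is admissible, $\Phi_A$ has a right adjoint. By Lemmas \ref{proper2} and \ref{proper1}, the support of $A$, and hence that of $B$, is proper over both factors.

Thus the projections preserve objects with proper support. For such an object $E$, the complexes $\Phi_B(g_*E)$ form a family with proper support over $G$. So the condition $g_*E\in\cA$ is open in $g$, and likewise for $\cB$.

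Let $E\in\cA$ have proper support, let $g\in G(k)$, and let $b\to g_*E\to a$ be the decomposition triangle. For general $h$ we have $h_*b\in\cB$, while $h_*a$ and $(hg)_*E$ lie in $\cA$. Then $h_*b\in\cA\cap\cB=0$, so $g_*E\in\cA$. In particular $\Phi_B(g_*A_x)=0$ for all closed points $(g,x)$. These objects are the fibres of the kernel of $\Phi_Bg_*\Phi_A$ on $G\times X\times X$, so this kernel is zero. The same holds with $A$ and $B$ exchanged.

Let $T$ be affine and flat over $\A$. The pull-backs of $\cA$ and $\cB$ generate under colimits a semiorthogonal decomposition of $\D(T\times_{\A}X)$, because $\RHom(b,\cO(T)\otimes_{\cO(\A)}a)=0$ for $a\in\cA$ and $b\in\cB$. It is compatible with pull-back in $T$, and membership in a component is detected by the direct image on $X$. By the vanishing of the two kernels, it is unchanged if $T\to\A$ is modified by an element of $G(T)$. So it depends only on $T\to S$, and it descends to $S$ and $\widehat S$.

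The projections commute with $c_i$ and $f_i$ by \eqref{cf}. Hence they preserve $\Db(\cF)$ and $\cN$, and the decomposition passes to $\Db(\cF)/\cN$.
\end{proof}

\subsection{Sharpness}\label{examples}
In these examples $k=\mathbb C$ and the potentials are zero.

\begin{exa}[All twists occur]
Let $G$ be connected with Borel subgroup $B$. Let $X_1=X_2=G/B$, and let $\Phi_P$ be the tensor product with a line bundle $N$. Then $\cL_{g,x}=N_x\otimes N_{gx}^{-1}$. So the class in Corollary \ref{C} is the image of $N^{-1}$ under $\Pic(G/B)\to\Pic(G)$. This map is surjective \cite[\S2]{Br}. Hence all equivalences between normal varieties lift without a twist if and only if $\Pic(G)=0$.
\end{exa}

\begin{exa}[Normality]
Let $X_1=X_2=C$ be a nodal cubic, with the usual action of $\Gm$ on $X_2$, and let $p$ be a smooth point. The kernel $P=\mathcal I_\Delta\otimes\pi_2^*\cO(p)$ is an equivalence \cite{BK}. A general $P_x$ is a line bundle of degree zero, hence invariant. So the induced action on $X_1$ is trivial. If the twist were trivial, we would have $(1\times g)_*P\cong P$. Restricting to $C\times\{p\}$ would give $\cO(-g^{-1}p)\cong\cO(-p)$, which is false for $g\neq1$. So the twist is nontrivial although $\Pic(\Gm)=0$.
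\end{exa}

\begin{exa}[Condition $(\ast)$]
Let $X_1=X_2$ be the square of an elliptic curve, and let $\Phi_P$ be the Fourier transform in the first factor. The $P$-points are supported on horizontal curves. So $(\ast)$ fails for the involution exchanging the factors.
\end{exa}

\begin{exa}[The support condition]
We construct a smooth quasi-projective $\Gm$-variety $X_2$ with an exceptional object $E$ which is not invariant. With $X_1=\Spec k$, the kernel $E$ is then fully faithful and has no lift.

Let $C\subset\mathbb P^2$ be the union of the conic $C_1=\{xy=z^2\}$ and the line $C_2=\{z=0\}$, with $\Gm$ acting by weights $(1,-1,0)$. The components meet transversally in two fixed points $a,b$. Glue $C_1\times\A$ to $C_2\times\A$ by $(a,t)\sim(a,t)$ and $(b,t)\sim(b,t+1)$. The result is a $\Gm$-equivariant $\mathbb G_a$-torsor $Y\to C$.

Let $N_\lambda$ be the pull-back to $Y$ of the line bundle on $C$ which is trivial on both components and has gluing parameter $\lambda\in k^*$. By the normalization sequence, ${\rm R}\Gamma(Y,N_\lambda)$ is the complex
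\[
k[t]\longrightarrow k[t],\qquad f(t)\longmapsto\lambda f(t)-f(t+1).
\]
This is $k$ for $\lambda=1$, and is acyclic otherwise. So all line bundles on $Y$ are exceptional, and $N_\lambda\not\cong\cO_Y$ for $\lambda\ne1$. Let $N$ be the pull-back of $\cO_C(p)$, where $p\in C_1\setminus\{a,b\}$. Then $g^*N\otimes N^{-1}\cong N_{g^{\pm1}}$, so $N$ is not invariant.

The pull-back of $\cO_C(1)$ is ample and linearized. Hence $Y$ is an invariant closed subscheme of an invariant open set $V\subset\mathbb P^m$, and we may take $m\geq4$. \'Etale locally on $V$, the subscheme $Y$ is smooth or has equations $uv=w_1=\dots=w_r=0$. So it is regularly embedded, and the blow-up $V'$ of $V$ along $Y$ has only singularities of the form $uv=ws$ times a smooth factor. These are rational. Let $X_2\to V'$ be an equivariant resolution.

The blow-up functor ${\rm Perf}(Y)\to{\rm Perf}(V')$, given by pull-back to the exceptional divisor followed by direct image, is fully faithful \cite[\S6]{BS}. So is the pull-back ${\rm Perf}(V')\to\Db(X_2)$. Both commute with $g^*$. The image $E$ of $N$ is therefore exceptional, and $g^*E\not\cong E$ for $g\neq1$.
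\end{exa}

\end{document}
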